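\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On twins in binary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n)$ be the least integer such that every binary word of length $n$ splits into two identical subsequences once at most $g(n)$ of its letters are deleted. Axenovich, Person and Puzynina showed that $g(n)$ is smaller than $n$ by a power of $\log n$, and it has been conjectured that $g(n)=\Omega(\sqrt n)$. We disprove this conjecture by showing that
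\[g(n)=O\left(n^{13/28}\log^2 n\right).\]
The proof is elementary, and is based on repeated reflections in a lattice path.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the combinatorics of words is that long words cannot avoid repeating themselves. For scattered repetitions, the basic objects are \emph{twins}: two equal subsequences that occupy disjoint sets of positions. A word that is covered by a pair of twins is called a \emph{shuffle square}, following Henshall, Rampersad and Shallit~\cite{HRS}. Write $g(w)$ for the least number of letters left uncovered by a pair of twins in a word $w$, and $g(n)$ for the maximum of $g(w)$ over all binary words of length $n$. Using a regularity lemma for words, Axenovich, Person and Puzynina~\cite{APP} proved that $g(n)=o(n)$. The strongest form of their estimate, which as far as we know is the best published upper bound, is
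\[g(n)=O\left(\frac{n(\log\log n)^{2/3}}{(\log n)^{1/3}}\right).\]

Twins have since been studied in several directions. Bukh and Zhou~\cite{BZ} considered larger alphabets. He, Huang, Nam and Thaper~\cite{HHNT} conjectured, and He and Post~\cite{HP} proved, that almost all binary words in which both letters occur an even number of times are shuffle squares. Kilpatrick~\cite{Kil} and Zwierzy\'nski~\cite{Zw} recently treated classes of words whose runs have length at most two. This paper is about the worst case.

The lower bound $g(n)=\Omega(\log n)$ from~\cite{APP} was improved by Bukh to $g(n)=\Omega(n^{1/3})$; a proof appears in work of Basu and Ruci\'nski~\cite{BR}. Grytczuk, Pawlik and Ruci\'nski~\cite{GPR} suggest that the true order of $g(n)$ is $\sqrt n$, and they record the following conjecture, which they trace to~\cite{BR}.

\begin{conj}[{\cite[Conjecture 1]{GPR}}]\label{conj:sqrt}
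There is a constant $c>0$ such that $g(n)\ge c\sqrt n$ for all $n$.
\end{conj}

Our main result shows that Conjecture~\ref{conj:sqrt} fails by a power of $n$.

\begin{thm}\label{thm:main}
Every binary word of length $n\ge 2$ contains twins that cover all but $O(n^{13/28}\log^2 n)$ of its letters.
\end{thm}

The exponent of $g(n)$ therefore lies between $1/3$ and $13/28$; we do not determine it.

Our twins mostly follow the interlacing pattern of~\cite{APP}: the word is cut into factors, and each factor gives its zeros to one twin and its ones to the other. A greedy algorithm that produces the same pattern is analysed for random words in~\cite{HHNT}. We encode such twins as orbits of an injective map on lattice points, which turns the problem into one about connectivity in the plane. To get below $\sqrt n$, we depart from the pattern by matching a few additional letters, and we locate these letters by counting collisions.

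Section~\ref{sec:reflect} contains the reduction to the planar problem. We solve that problem, and so prove Theorem~\ref{thm:main}, in Section~\ref{sec:main}. Some remaining questions are collected in Section~\ref{sec:conc}.

\section{The Reflection Argument}\label{sec:reflect}

Fix a binary word $w$ of length $n$ with $N_0$ zeros and $N_1$ ones, and pad it on the right with $0101\cdots$. We use only that the padding contains each letter infinitely often, so every statement in this section remains true when the two letters, and with them the two coordinates, are interchanged.

For $p=(p_0,p_1)\in\ZZ^2$ we write $|p|=|p_0|+|p_1|$, and we compare points coordinatewise. All paths are lattice paths with unit steps. The $r$th zero and the $r$th one of the word are said to have \emph{rank} $r$. Recording the numbers of zeros and ones in each prefix gives a monotone path $P$ from the origin, and we identify a prefix with its point of $P$.

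We first measure how well an initial part of the word can be covered. For $q\ge0$, let $B(q)$ consist of the first $q_0$ zeros and the first $q_1$ ones. Twins $(X,Y)$ \emph{fit} $q$ if $Y$ lies in $B(q)$ and $X$ lies in a prefix contained in $B(q)$. Let $\ell(q)$ be the largest length of $X$ over such twins, and set
\[c(q)=|q|-2\ell(q),\qquad u(p)=\min_{q\ge0}\left(\frac{c(q)}3+|p-q|\right)\quad\text{for }p\in\ZZ^2.\]
Then $u$ is nonnegative and $1$-Lipschitz, $u(0,0)=0$, and $u(x,y)=u(x,0)+|y|$ for $y<0$. Since $\ell$ is monotone, we have $c(q')\le c(q)+|q'-q|$ whenever $q'\ge q$. Hence the minimum defining $u(p)$ is attained at some $q\ge p$.

Let $\alpha(x)$ be the largest $y$ with $(x,y)\in P$, and let $\beta(y)$ be the largest $x$ with $(x,y)\in P$.

\begin{definition}
A \emph{lower state} is a point $(x,\alpha(x)-\delta)$ with $x,\delta\ge0$, and an \emph{upper state} is a point $(\beta(y)-\delta,y)$ with $y,\delta\ge0$. A point of $P$ counts as two different states, one of each type. We call $\delta$ the \emph{offset} of the state, and we set
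\[T(x,\alpha(x)-\delta)=(x,\alpha(x)+\delta),\qquad T(\beta(y)-\delta,y)=(\beta(y)+\delta,y),\]
where the image is regarded as a state of the opposite type. The midpoint of $p$ and $Tp$, which lies on $P$, is the \emph{centre} of $p$.

The \emph{height} $h(p)$ is the least $H$ such that $p$ is joined to the origin by a path of states, all of the same type as $p$, on which $u\le H$.
\end{definition}

The map $T$ is injective, so it partitions the states into orbits. Along each orbit, both coordinates are nondecreasing and tend to infinity. Two states $p,q$ of the same type are always joined by a path of length $|p-q|$ consisting of states of that type, so
\begin{equation}\label{eq:near}
h(q)\le\max\{h(p),\,u(p)+|p-q|\}.
\end{equation}

The following proposition reduces Theorem~\ref{thm:main} to finding a distant state of small height.

\begin{prop}\label{prop:cross}
Suppose that every binary word of length $n$ has a lower state $(x,y)$ with $x\ge N_0$ and height at most $D$. Then $g(n)\le 6D$.
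\end{prop}

We prove it at the end of the section, after describing how $u$ and $h$ behave under reflections. The case $b=0$ of our first lemma says that $u$ does not increase when a point is reflected upwards in a point of $P$. In particular, $u(Tp)\le u(p)$ for every state $p$.

\begin{lemma}\label{lem:reflect}
Let $m\in P$ and $0\le b\le\min\{\delta,m_0\}$, and put $p=m-(b,\delta)$ and $p'=m+(b,\delta)$. If the minimum defining $u(p)$ is attained at $q=p+(i,j)$ with $i\ge0$ and $j\ge b$, then $u(p')\le u(p)$.
\end{lemma}

\begin{proof}
Suppose first that $j>\delta$. Using the coordinatewise maximum of $q$ and $p'$ in the definition of $u(p')$ gives
\begin{align*}
u(p')&\le \frac{c(q)+(2b-i)_++(2\delta-j)_+}3+(i-2b)_++(j-2\delta)_+\\
&\le \frac{c(q)}3+\left(i+\frac{2b}3\right)+\left(j-\frac{2\delta}3\right)\le u(p).
\end{align*}

Now suppose that $j\le\delta$. Take longest twins that fit $q$, and discard the at most $i$ pairs of corresponding letters that involve a zero of rank greater than $p_0$. The remaining twins $(X,Y)$ lie in the prefix $m$, and $X$ ends before the one of rank $q_1+1$. Append the ones of ranks $q_1+1,\dots,m_1$ to $X$, and the ones of ranks $m_1+j+1,\dots,m_1+\delta$ to $Y$. The result fits $p'$ and has length at least $\ell(q)-i+\delta-j$. Hence
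\[c(p')\le c(q)+i+j+2b\le c(q)+3(i+j)=3u(p).\qedhere\]
\end{proof}

Heights behave almost as well, the only loss coming from parity.

\begin{lemma}\label{lem:height}
Every state $p$ satisfies $h(Tp)\le h(p)+1$.
\end{lemma}

\begin{proof}
We may assume that $p$ is a lower state. For a lower state $(x,y)$, consider the points $(x,2y'-y)$ with $y'\ge y$ and $(x,y')\in P$, and let $J(x,y)$ be the vertical segment that they span. This segment consists of upper states, and its top is $T(x,y)$. The spanning points are two apart, so Lemma~\ref{lem:reflect} gives $u\le u(x,y)+1$ on $J(x,y)$.

If two lower states are vertically adjacent, then so are the tops of their segments. If $(x,y)$ and $(x+1,y)$ are lower states, then their segments contain the adjacent points $(x,2\alpha(x)-y)$ and $(x+1,2\alpha(x)-y)$. Finally, $J(0,0)$ contains the origin. The segments along a path witnessing $h(p)$ therefore join the origin to $Tp$.
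\end{proof}

So far we have used only the interlacing pattern. Let $z_r$ be the number of zeros between the ones of ranks $r$ and $r+1$. While two stretches of ones are being matched, we may also match zeros that fall in corresponding places. The next lemma shows that this lets us move sideways during a reflection.

\begin{lemma}\label{lem:hop}
Let $m\in P$, let $b\ge1$ and $e,\delta\ge0$ be integers, and put $p=m-(b,\delta)$ and $p'=m+(b,\delta)$. Suppose that $p\ge0$ and
\begin{equation}\label{eq:capacity}
\sum_{p_1+b\le r<m_1-e}\min\{z_r,z_{r+\delta+e}\}\ge b.
\end{equation}
Then $p'$ is an upper state, and $u(Tp')\le u(p)+e$.
\end{lemma}

\begin{proof}
Let $m'=(\beta(m_1+\delta),m_1+\delta)$. By~\eqref{eq:capacity}, we have $b<\delta$, and there are at least $b$ zeros between $m$ and $m'$. Thus $p'$ is an upper state with centre $m'$ and offset $\delta'=m_0'-m_0-b$. Let $u(p)$ be attained at $q=p+(i,j)$ with $i,j\ge0$. If $j\ge b$, then Lemma~\ref{lem:reflect} gives $u(Tp')\le u(p')\le u(p)$, so assume that $j<b$.

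For $r$ in the range of~\eqref{eq:capacity}, choose integers $0\le b_r\le\min\{z_r,z_{r+\delta+e}\}$ with sum $b$. Let $X'$ consist of the ones of ranks $q_1+1,\dots,m_1-e$, together with $b_r$ of the zeros counted by $z_r$ for each $r$. Let $Y'$ consist of the ones of ranks $q_1+\delta+e+1,\dots,m_1+\delta$, together with $b_r$ of the zeros counted by $z_{r+\delta+e}$ for each $r$. Since $p_1+b\ge q_1+1$, these two subsequences are equal. The first lies in the prefix $m$, and the second lies between $m$ and $m'$.

As before, there are twins $(X,Y)$ of length at least $\ell(q)-i$ inside $B(p_0,q_1)$ such that $X$ ends before $X'$ starts. Any letters of $Y$ after the start of $X'$ are zeros of rank at most $m_0-b$. As $X'$ contains just $b$ zeros, we may replace these letters by equally many zeros of the prefix $m$ that come after the start of $X'$ and do not belong to $X'$. Then $(XX',YY')$ are twins.

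Exactly $\delta'$ zeros between $m$ and $m'$ are now unused. Append them to the first twin, and append the first $\delta'$ zeros after $m'$ to the second. The result fits $Tp'$ and has length at least $\ell(q)-i+(\delta-j-e)+b+\delta'$. Therefore $c(Tp')\le c(q)+i+j+2e\le 3u(p)+2e$.
\end{proof}

It remains to prove the proposition, which we do by working from both ends of the word.

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Let $N=(N_0,N_1)$, and write $[q',q]$ for the rectangle with corners $q'\le q$. Take a path of lower states from the origin on which $u\le D$, stop it when it first reaches the column $N_0$, and replace negative second coordinates by $0$. This gives a path in $[0,N]$ from the left side to the right side on which $u\le D$.

Let $\ell^*,c^*,u^*$ be the corresponding functions for the reversal of $w$. The same argument, with the letters interchanged, gives a path from the top of $[0,N]$ to the bottom whose points $p$ satisfy $u^*(N-p)\le D$. The two paths have a common point $p$.

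Let $u(p)$ and $u^*(N-p)$ be attained at $q$ and $N-q'$, where $q'\le p\le q$. Take longest twins $(X,Y)$ that fit $q$. Take also longest twins that fit $N-q'$ in the reversed word, read them in the original direction, and call the first $Y'$ and the second $X'$. Give the letters of their padding nonpositive ranks. Then each letter of $X'$, and each letter from the start of $Y'$ onwards, is a zero of rank greater than $q_0'$ or a one of rank greater than $q_1'$.

We now choose a point $r$ of the rectangle $[q',q]\cap[0,N]$. If this rectangle meets $P$, take $r\in P$. Otherwise, by symmetry, we may assume that it lies strictly below $P$. It then avoids the left and top sides of $[0,N]$, so its top left corner is $r=(q_0',q_1)$.

Discard from $(X,Y)$ the pairs of corresponding letters not contained in $B(r)$. Discard from $(X',Y')$ the pairs that meet $B(r)$ or the padding. At most $|q-r|+|r-q'|=|q-q'|$ pairs are lost, and the four subsequences become disjoint subsequences of $w$.

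We claim that $X$ precedes $X'$ and that $Y$ precedes $Y'$. This is clear if $r\in P$. Otherwise, the first letter outside $B(r)$ is the one of rank $q_1+1$, which follows $X$, and the last letter of $B(r)$ is the zero of rank $q_0'$, which precedes $Y'$. Hence $(XX',YY')$ are twins in $w$. Since $|q|+|N-q'|=n+|q-q'|$, we obtain
\begin{align*}
g(w)&\le n-2\ell(q)-2\ell^*(N-q')+2|q-q'|\\
&=c(q)+c^*(N-q')+|q-q'|\le 3u(p)+3u^*(N-p)\le 6D.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result}\label{sec:main}

Call $w$ \emph{$D$-confined} if every lower state $(x,y)$ of height at most $D$ has $x<N_0$. By Proposition~\ref{prop:cross}, our task is to rule out confined words. Let $\cA(d)$ be the set of orbits that contain a state of height at most $d$. We begin with some simple counts.

\begin{lemma}\label{lem:count}
Suppose that $w$ is $D$-confined, where $D\le n$, and let $\lambda,k$ be positive integers.
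\begin{enumerate}[(a)]
\item Each orbit has only finitely many states of height at most $D-2$, and their offsets sum to at most $2n$.
\item At most $2n\lambda$ states have height at most $D-2$ and offset less than $\lambda$.
\item If $2k\le d\le D-k-2$, then $k^2\le|\cA(d)|\le 20n^2/k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lower states of height at most $D$ have $x<N_0$ and $y\le N_1$. By Lemma~\ref{lem:height}, so do upper states of height at most $D-1$. Both coordinates of all these states are at least $-D$. Since $T$ increases the sum of the coordinates by twice the offset, (a) follows. A state is determined by its offset together with its column (if lower) or row (if upper), which gives (b).

The $k^2$ lower states with $0\le x<k$ and $-k\le y<0$ have height at most $2k$. None of them is in the image of $T$, so they lie on distinct orbits. Conversely, by Lemma~\ref{lem:height}, each orbit in $\cA(d)$ has at least $k$ states of height at most $d+k$. By (a), at least $k/2$ of these have offset less than $\lceil 4n/k\rceil\le5n/k$. The upper bound in (c) now follows from (b).
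\end{proof}

This already brings us to the conjectured order of magnitude. For $k=\lceil3\sqrt n\rceil$ and $D=3k+2$, the two bounds in (c) are incompatible, so $g(n)=O(\sqrt n)$. To go further, we show that a confined word has many states $p$ with $h(T^2p)>h(p)$, and then use Lemma~\ref{lem:hop} to join one of them to $T^2p$ by a path on which $u$ is too small for this to be possible.

From now on $n$ is large, $K=\log_2n$, and all implied constants are absolute. We write $f\approx F$ to mean that $f$ is the power of two with $F\le f<2F$. Set
\[k\approx Kn^{13/28},\qquad \xi=n/k^2,\qquad D=20kK,\]
so that $k=\Theta(K^{14}\xi^{13/2})$, and suppose for a contradiction that $w$ is $D$-confined. By Lemma~\ref{lem:count}(c) and the pigeonhole principle, there is an integer $d$ with $2k\le d\le D-12k$ such that
\[A:=|\cA(d+10k)|\le2|\cA(d)|.\]
Write $A=k^2t^2$, so that $1\le t\le5\xi$. Our remaining parameters are
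\begin{gather*}
R\approx Kk\xi,\qquad \lambda\approx\frac{kt^2}{K\xi},\qquad \mu\approx\frac{kt}{K^2\xi},\qquad s\approx Kt\sqrt\xi,\qquad v\approx K^2\xi,\\
L=4sv,\qquad a=vL,\qquad V=aR/\mu.
\end{gather*}
All are powers of two that tend to infinity. We have $L=\Theta(K^3t\xi^{3/2})$, $a=\Theta(K^5t\xi^{5/2})$, $V=\Theta(K^8\xi^{9/2})$ and $\lambda v/L^2=\Theta(K^9\xi^{7/2})$. Consequently
\begin{equation}\label{eq:params}
a=o(V),\quad sV=o(\mu),\quad \mu=o(\min\{k,\lambda\}),\quad \frac{LR}a=o(k),\quad a=o\left(\frac{\lambda v}{L^2}\right).
\end{equation}

Let $\bar u=\min\{\max\{u,d\},d+10k\}$. Define the \emph{drop} of a state $p$ to be
\[G(p)=\bar u(p)-\bar u(T^2p)\]
if its orbit belongs to $\cA(d+10k)$, and $G(p)=0$ otherwise. Since $\bar u$ is nonincreasing along orbits, drops are nonnegative and
\begin{equation}\label{eq:budget}
\sum_pG(p)\le20kA.
\end{equation}

Our first use of~\eqref{eq:budget} is to show that $P$ is rarely steep. We give the definitions and lemmas for columns, lower states and ones. Their counterparts for rows, upper states and zeros are obtained by interchanging the coordinates.

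\begin{definition}
A column is \emph{reached} if it contains a lower state of height at most $d+5k$. It is \emph{tall} if it contains $sk$ consecutive lower states of height at most $d+9k$.

A \emph{$b$-block} is a set of columns $\{jb,\dots,(j+1)b-1\}$ with $j\ge0$, and its \emph{load} is the number of vertical steps of $P$, that is, of ones, in these columns. The block is \emph{clear} if $j\ge1$ and every column of the preceding $b$-block is reached and not tall.
\end{definition}

Note that the reached columns form a finite initial segment.

\begin{lemma}\label{lem:steep}
Let $b\in\{v,V\}$. The sum of $\min\{\mathrm{load},k\}$ over all clear $b$-blocks of load at least $2sb$ is at most $10A/b$.
\end{lemma}

\begin{proof}
Fix such a block and let $\Delta=\min\{\mathrm{load},k\}$, so that $\Delta\ge2sb$ by~\eqref{eq:params}. By~\eqref{eq:budget}, it is enough to show that in each column $x$ of the preceding block, the drops of the lower states sum to at least $2k\Delta$.

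Write $p^\delta$ for the lower state with offset $\delta$ in this column. Choose $\delta_0$ with $h(p^{\delta_0})\le d+5k$, and let $\delta_1>\delta_0$ be least with $u(p^{\delta_1})>d+9k$. As $x$ is not tall, $4k<\delta_1-\delta_0<sk$. The states with offsets in $[\delta_0,\delta_1]$ all have height at most $d+10k$.

The path $P$ reaches the row $\alpha(x)+\Delta$ at most $2b$ columns to the right of $x$. Moving $p^\delta$ to that column, reflecting it in this point of $P$ and moving it back, we find that $u(Tp^{\delta+2\Delta})\le u(p^\delta)+4b$. Hence, for $\delta_0\le\delta\le\delta_1-2\Delta$,
\[G(p^{\delta+2\Delta})\ge\bar u(p^{\delta+2\Delta})-\bar u(p^\delta)-4b.\]
Summing over $\delta$ and using that $\bar u$ is $1$-Lipschitz, we see that the total drop is at least
\[\sum_{i=0}^{2\Delta-1}\left(\bar u(p^{\delta_1-i})-\bar u(p^{\delta_0+i})\right)-4bsk\ge2\Delta(4k-2\Delta)-2k\Delta\ge2k\Delta.\qedhere\]
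\end{proof}

Call a one \emph{steep} if it lies in a clear $v$-block whose load is between $2sv$ and $k$. By Lemma~\ref{lem:steep}, there are at most $10A/v$ steep ones. We can tolerate a small density of these, but the following sets of consecutive columns, which we call \emph{obstacles}, must be avoided altogether:
\begin{itemize}
\item the set of all columns that are not reached;
\item the first $V$-block, and each clear $V$-block of load at least $\mu$;
\item each union of a $k$-block containing a tall column with the next $k$-block.
\end{itemize}
If a column lies in no obstacle, then its $v$-block and its $V$-block are both clear and have load less than $\mu$.

\begin{lemma}\label{lem:obstacles}
There are $O(k/K^2)$ obstacles. Apart from the set of unreached columns, each has fewer than $\lambda$ columns.
\end{lemma}

\begin{proof}
We have $V<\lambda$, and by Lemma~\ref{lem:steep}, the number of clear $V$-blocks of load at least $\mu$ is at most $10A/(V\mu)=10A/(aR)=O(k/K^2)$.

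Given a tall column, take the lowest half of its $sk$ consecutive states and translate them to the right by $0,\dots,k-1$. We obtain $sk^2/2$ lower states of height at most $d+10k$ and offset at least $sk/2$. By Lemma~\ref{lem:count}(a), there are at most $4An/(sk)$ such states in all. If we pick one tall column from each $k$-block that has one, then each state is obtained at most twice. So the number of these blocks is $O(An/(s^2k^3))=O(k/K^2)$.

Finally, the states obtained from a single tall column lie on distinct orbits, since $T$ raises each of them by at least $sk$. If a tall column exists, then $A\ge sk^2/2$. This gives $t=\Omega(K\sqrt\xi)$ and $\lambda=\Omega(Kk)$, so $\lambda>2k$.
\end{proof}

We next prepare to apply Lemma~\ref{lem:hop} many times in succession. Take the lower state with offset $\delta$ in column $x$, and reflect it in the point $(x+b,\alpha(x+b))$. The result is the image under $T$ of the lower state in column $x+2b$ with offset
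\begin{equation}\label{eq:drift}
\delta+2\alpha(x+b)-\alpha(x)-\alpha(x+2b),
\end{equation}
provided that this number is nonnegative. By mixing two values of $b$, we can stop these changes of offset from accumulating.

Consider the columns $x'$ with $|x'-x|\le2R$ and $|\alpha(x')-\alpha(x)|\le2R$ whose $V$-blocks have load less than $\mu$. The \emph{range} of $x$ is the largest interval of such columns that contains $x$; it may be empty.

\begin{lemma}\label{lem:chain}
If the range of $x$ is nonempty, then there are columns $x_0<\dots<x_M$ and integers $\eps_0,\dots,\eps_M$, all of size $O(\mu)$, with the following properties. The columns $x_0$ and $x_M$ are the first and last in the range that are congruent to $x$ modulo $2a$, and for each $j<M$ we have $x_{j+1}-x_j\in\{2a,4a\}$ and
\[\eps_{j+1}-\eps_j=2\alpha\left(\frac{x_j+x_{j+1}}2\right)-\alpha(x_j)-\alpha(x_{j+1}).\]
\end{lemma}

\begin{proof}
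Divide the interval between these first and last columns into segments of length $2a$, and let the \emph{weight} of a segment be the increase of $\alpha$ across it. The weights sum to at most $4R$. Put $Q=V/(2a)$, which is even. Any $Q$ consecutive weights sum to less than $2\mu$. Start with $\eps_0=0$. A short step, across a segment of weight $\nu$, changes $\eps$ by at most $\nu$. A long step, across segments of weights $\nu$ and $\nu'$, changes it by $\nu-\nu'$.

Split the segments into groups of $Q$ consecutive ones, allowing an incomplete group at either end. By averaging over the $Q$ ways to do this, we may assume that the first and last segments of the complete groups have total weight at most $8R/Q=16\mu$. Cross the incomplete groups by short steps.

A complete group with weights $\nu_1,\dots,\nu_Q$ can be crossed in two ways. Long steps alone change $\eps$ by $\sigma=\nu_1-\nu_2+\dots-\nu_Q$. A short step at each end, with long steps in between, changes it by $-\sigma$ up to an error of at most $2(\nu_1+\nu_Q)$. Since $|\sigma|<2\mu$, we can choose greedily so that the partial sums of the terms $\pm\sigma$ stay in $[-2\mu,2\mu]$. The errors total at most $32\mu$, and within a group $\eps$ varies by at most $2\mu$.
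\end{proof}

Fix such a sequence for each column $x$. If $p$ is a lower state in column $x$ with offset $\delta\ge\lambda$, its \emph{chain} consists of the lower states $p^j$ in columns $x_j$ with offsets $\delta+\eps_j$. Let $\Gamma(p)=\sum_jG(p^j)$. A given state belongs to $O(R/a)$ chains: there are $O(R/a)$ choices for $x$, and each determines $\delta$. Hence~\eqref{eq:budget} and~\eqref{eq:params} give
\begin{equation}\label{eq:Gamma}
\sum_p\Gamma(p)=O(kAR/a)=o(k^2A).
\end{equation}

We can now select the state that will produce the contradiction. Call a lower state $p$ \emph{rising} if
\[u(p)\le d,\qquad d+2k\le h(p)\le d+4k,\qquad h(T^2p)>h(p).\]
For such a state, let $\delta,\delta'$ be the offsets and $m,m'$ the centres of $p$ and $Tp$, so that $m'=m+(\delta',\delta)$. Let $S$ be the set of points $(x,y)\in P$ with $|x-m_0|\le4\delta'$ or $|y-m_1|\le4\delta$. This is a subpath of $P$.

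\begin{lemma}\label{lem:good}
There is a rising state $p$ with all of the following properties.
\begin{enumerate}[(i)]
\item Both $\delta$ and $\delta'$ lie in $[\lambda,R]$.
\item No point of $S$ lies in an obstacle, whether of columns or of rows.
\item At most $\delta/100$ steep ones have rank within $3\delta$ of $m_1$, and at most $\delta'/100$ steep zeros have rank within $3\delta'$ of $m_0$.
\item Both $\Gamma(p)$ and $\Gamma(Tp)$ are at most $k/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow an orbit of $\cA(d)$ from a state of height at most $d$. From then on $u\le d$. The heights of successive lower states increase by at most $2$ at a time, and they eventually exceed $d+4k$. So for each $0\le j<k$, the orbit has a rising state with height in $(d+2k+2j,\,d+2k+2j+2]$. Thus there are at least $kA/2$ rising states, and all rising states lie on the $A$ orbits of $\cA(d+10k)$. We show that each condition excludes $o(kA)$ of them.

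By Lemma~\ref{lem:count}, condition (i) excludes $O(n\lambda+nA/R)=O(kA/K)$ states. We consider only states satisfying (i) from now on. By~\eqref{eq:Gamma}, condition (iv) excludes $o(kA)$ of them.

Between one lower state of an orbit and the next, the centre advances by at least $(\delta',\delta)$. Hence, among the lower states of an orbit with $2^j\le\delta<2^{j+1}$, only $O(1)$ have $m_1$ within $4\delta$ of any given number. The same holds for $\delta'$ and $m_0$. It follows that the number of states of an orbit violating (iii) is
\[O\left(\sum_{2^j\ge\lambda}\frac{A}{v2^j}\right)=O\left(\frac A{v\lambda}\right)=O(k/K).\]

It also follows that a given point of $P$ belongs to $S$ for only $O(K)$ states of each orbit. The path $S$ meets more than $\lambda$ columns and more than $\lambda$ rows. Moreover, the column and the row of $m$ are reached, since $p$ and $Tp$ have height at most $d+5k$. So $S$ is not contained in an obstacle, and if it meets one, then it contains the first or the last point of $P$ in that obstacle. By Lemma~\ref{lem:obstacles}, condition (ii) excludes $O(k/K)$ states of each orbit.
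\end{proof}

Fix such a state $p$, and let $W$ be the part of $P$ from $m$ to $m'$. The last ingredient says that $u$ cannot grow much along certain translates of $W$.

\begin{prop}\label{prop:slide}
Let $d\le\theta\le d+k$.
\begin{enumerate}[(a)]
\item If $u\le\theta$ and $h\le d+5k$ at the upper state $m+(0,\delta)$, then $u\le\theta+k/2$ on both $W+(0,\delta)$ and $W-(0,\delta)$.
\item If $u\le\theta$ and $h\le d+5k$ at the lower state $m+(\delta',0)$, then $u\le\theta+k/2$ on both $W+(\delta',0)$ and $W-(\delta',0)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a) using the chain of $p$. The proof of (b) is the same, with the coordinates interchanged and with the chain of $Tp$, whose centre is the other end of $W$.

Since $S$ avoids the first $V$-block, we have $m_0>4\delta'$ and $m_1>4\delta$. The columns from $m_0-4a$ to $m_0'+4a$ all meet $S$, so their $V$-blocks have load less than $\mu$. Together with (i), this shows that they lie in the range of the column of $p$.

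Keep only the part of the chain from the last $x_j\le m_0$ to the first $x_j\ge m_0'$, and relabel it $p^0,\dots,p^M$. Then $M=O(R/a)$, and
\[p^j=(x_j,\alpha(x_j)-\delta-\eps_j),\qquad Tp^j=(x_j,\alpha(x_j)+\delta+\eps_j).\]
Consecutive points $Tp^j$ are at distance $O(\mu)$, and $Tp^0$ is within $O(\mu)$ of $m+(0,\delta)$. Every point of $W-(0,\delta)$ is within $O(\mu)$ of some $p^j$, and every point of $W+(0,\delta)$ is within $O(\mu)$ of some $Tp^j$.

The following claim is where we count collisions.

\begin{claim}\label{cl:collide}
For $0\le j<M$, we have $u(T^2p^{j+1})\le u(p^j)+2L$.
\end{claim}

\begin{proof}
Write $x_{j+1}=x_j+2b$, where $b\in\{a,2a\}$. Put $y=\alpha(x_j+b)$ and $\hat\delta=y-\alpha(x_j)+\delta+\eps_j$. By~\eqref{eq:drift},
\[p^j=(x_j+b,y)-(b,\hat\delta),\qquad Tp^{j+1}=(x_j+b,y)+(b,\hat\delta).\]
Here $\hat\delta=(1+o(1))\delta$ and $m_1-o(\delta)\le y\le m_1+\delta+o(\delta)$; in particular, $p^j\ge0$. By Lemma~\ref{lem:hop}, it suffices to find $0\le e\le2L$ such that
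\begin{equation}\label{eq:goal}
\sum_{y-3\delta/4\le r\le y-\delta/4}\min\{z_r,z_{r+\hat\delta+e}\}\ge2a.
\end{equation}

Choose at least $\delta/(3L)$ disjoint intervals $I$ of $L$ consecutive ranks in this range of summation, and pair each with $I'=I+\hat\delta+L$. All the ranks involved are within $3\delta$ of $m_1$. Call an interval \emph{poor} if the sum of $z_r$ over it is less than $v$.

The $L$ ones with ranks in a poor interval lie in at most two $v$-blocks, so at least $L/2=2sv$ of them share a block. By (ii), this block is clear and has load less than $\mu<k$, so these ones are steep. By (iii), at most $\delta/(50L)$ of the intervals $I$ are poor, and likewise for the intervals $I'$. This leaves at least $\delta/(4L)$ pairs in which neither interval is poor.

The minimum of two nonnegative numbers is subadditive in each of them, so each such pair satisfies
\[\sum_{r\in I}\sum_{r'\in I'}\min\{z_r,z_{r'}\}\ge\min\left\{\sum_{r\in I}z_r,\sum_{r'\in I'}z_{r'}\right\}\ge v.\]
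In every term, $r'-r=\hat\delta+e$ for some $0<e<2L$. Hence, for some $e$, the left side of~\eqref{eq:goal} is at least $\delta v/(8L^2)$. This exceeds $2a$ by~\eqref{eq:params}.
\end{proof}

We now show by induction on $j$ that $h(Tp^j)\le d+5k$ and
\begin{equation}\label{eq:induct}
\bar u(p^j)\le\bar u(Tp^0)+2Lj+\sum_{i\le j}G(p^i).
\end{equation}
Since $\bar u(Tp^0)\le\theta+O(\mu)$, it follows from (iv) and~\eqref{eq:params} that the right side of~\eqref{eq:induct} is at most $\theta+k/4$. So~\eqref{eq:induct} implies that
\begin{equation}\label{eq:low}
u(Tp^j)\le u(p^j)\le\theta+k/4.
\end{equation}

For $j=0$, the bound on the height follows from the hypothesis and~\eqref{eq:near}. The orbit of $p^0$ therefore belongs to $\cA(d+10k)$, and $\bar u(p^0)=\bar u(T^2p^0)+G(p^0)\le\bar u(Tp^0)+G(p^0)$.

If both statements hold for $j$, then~\eqref{eq:near} and~\eqref{eq:low} give $h(Tp^{j+1})\le d+5k$. So the orbit of $p^{j+1}$ belongs to $\cA(d+10k)$, and Claim~\ref{cl:collide} yields
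\[\bar u(p^{j+1})=\bar u(T^2p^{j+1})+G(p^{j+1})\le\bar u(p^j)+2L+G(p^{j+1}).\]
This completes the induction. As $u$ is $1$-Lipschitz and $\mu=o(k)$, the proposition follows from~\eqref{eq:low}.
\end{proof}

The main theorem follows by putting the two halves of Proposition~\ref{prop:slide} together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Suppose that some word of length $n$ is $D$-confined, and let $p$ be the rising state given by Lemma~\ref{lem:good}. The path $W-(0,\delta)$ runs from $p$ to $m+(\delta',0)$, and the path $W+(\delta',0)$ runs from there to $T^2p$. Both consist of lower states.

The upper state $m+(0,\delta)=Tp$ has $u\le d$ and $h\le d+4k+1$. By Proposition~\ref{prop:slide}(a) with $\theta=d$, we have $u\le d+k/2$ on the first path. In particular, $m+(\delta',0)$ has height at most $h(p)$. By Proposition~\ref{prop:slide}(b) with $\theta=d+k/2$, we then have $u\le d+k$ on the second path. Therefore
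\[h(T^2p)\le\max\{h(p),d+k\}=h(p),\]
which is impossible because $p$ is rising.

So no word of length $n$ is $D$-confined, and Proposition~\ref{prop:cross} gives $g(n)\le6D=O(n^{13/28}\log^2n)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that $g(n)$ is polynomially smaller than $\sqrt n$. The exponent $13/28$ is dictated by the last relation in~\eqref{eq:params}, which ensures that there are enough collisions, and we see no reason for it to be optimal. We expect that Bukh's construction has the right exponent.

\begin{conj}
We have $g(n)=n^{1/3+o(1)}$.
\end{conj}

Much of the loss in our argument comes from long runs. They make collisions scarce, so that aligning two factors in Claim~\ref{cl:collide} may cost on the order of $L$ letters. This raises the question of whether long runs are the only obstruction.

\begin{quest}
Is $g(w)$ bounded, for binary words $w$, by a function of the length of the longest run in $w$?
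\end{quest}

\begin{thebibliography}{9}

\bibitem{APP} M. Axenovich, Y. Person and S. Puzynina, \emph{A regularity lemma and twins in words}, J. Combin. Theory Ser. A \textbf{120} (2013), 733--743.

\bibitem{BR} A. Basu and A. Ruci\'nski, \emph{How far are ternary words from shuffle squares?}, Ars Math. Contemp. (2025).

\bibitem{BZ} B. Bukh and L. Zhou, \emph{Twins in words and long common subsequences in permutations}, Israel J. Math. \textbf{213} (2016), 183--209.

\bibitem{GPR} J. Grytczuk, B. Pawlik and A. Ruci\'nski, \emph{Shuffle squares and ordered nest-free graphs}, arXiv:2503.22043.

\bibitem{HHNT} X. He, E. Huang, I. Nam and R. Thaper, \emph{Shuffle squares and reverse shuffle squares}, European J. Combin. \textbf{116} (2024).

\bibitem{HP} X. He and L. Post, \emph{Asymptotically half of binary words are shuffle squares}, preprint (2025).

\bibitem{HRS} D. Henshall, N. Rampersad and J. Shallit, \emph{Shuffling and unshuffling}, Bull. EATCS \textbf{107} (2012), 131--142.

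\bibitem{Kil} K. Kilpatrick, \emph{Shuffle squares in smooth binary words and the Kolakoski sequence}, arXiv:2610.02262.

\bibitem{Zw} M. Zwierzy\'nski, \emph{Shuffle squares in differentiable words}, arXiv:2610.07828.

\end{thebibliography}

\end{document}
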